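# Unbounded Fulde-Ferrell window and globally stable plane-wave pairing near an orbital Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite-momentum pairing in a three-dimensional Fermi gas near an orbital Feshbach resonance, with a Zeeman energy in the open channel. We solve the out-of-phase branch of the zero-range mean-field model at high density, for any scattering lengths $a_{s+}>a_{s-}>0$, including those of $^{173}$Yb. At zero temperature the Fulde-Ferrell window asymptotically covers Zeeman energies from $1$ to $2.01\sqrt{n_o/n_c}$ times the open-channel gap, where $n_{o/c}$ are the channel densities. Its width therefore grows without bound. At fixed positive temperature and any fixed fraction of the upper critical field, we prove that a single plane wave is the exact minimizer among bounded pair fields of all periods, unique up to symmetry. At zero temperature it minimizes the potential to leading order.

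## I. Introduction

Fermions with mismatched Fermi surfaces can condense into pairs of nonzero momentum, as proposed by Fulde and Ferrell (FF) and by Larkin and Ovchinnikov (LO) [1]. In an isotropic three-dimensional gas with one channel, the FF plane wave has two weaknesses. At weak coupling it beats the uniform states only for Zeeman energies between 0.707 and 0.754 times the gap [2]. It also loses to other modulations: the normal state undergoes a first-order transition to a sum of cosines [3].

A second band can stabilize the gapless Sarma state [4] and produce competing modulation lengths [5]. An orbital Feshbach resonance (OrbFR) supplies such a band as its closed channel [6]. With equal Zeeman energies in the two channels, Zou *et al.* found no stable FF phase [7]. With a balanced closed channel, Yu, Zhang and Liu found an enlarged FF window [8]. Their calculation is numerical, is done at one density, and assumes a single plane wave, which they expect to be less stable than the LO state. Rigorous work has mainly treated translation-invariant imbalanced states [9] and the persistence of translation symmetry without imbalance [10].

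Here we show that the enhancement found in Ref. [8] is unbounded, and we obtain its asymptotic size. We then remove the plane-wave assumption and prove that, in this limit, the FF state beats the LO state and every other bounded periodic field. The instability mechanism is known. Gapless pairing gives a negative stiffness [11], and pairing induced in a spin-split metal can overcome the stiffness of the superconductor that induces it [12]. The new results are the growth law and the global minimality.

## II. Model

We use the Hamiltonian of Ref. [8] with $\hbar=2M=k_B=1$, and choose the unit of length so that $(a_{s-}^{-1}+a_{s+}^{-1})/2=1$. The spin exchange is then measured by $\beta=(a_{s+}-a_{s-})/(a_{s+}+a_{s-})$, which is $0.80$ for $^{173}$Yb. The chemical potentials are $\mu_o=k_F^2$ and $\mu_c=\mu_o-\delta/2$. The Zeeman energies are $h_o=h$ and $h_c=0$.

We reverse the sign of $\Delta_c$, so that out-of-phase solutions have two positive amplitudes. For periodic pair fields, $8\pi$ times the grand potential density is

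$$G=F_o[\Delta_o]+F_c[\Delta_c]-\langle|\Delta_o|^2+|\Delta_c|^2\rangle+2\beta\,\mathrm{Re}\langle\bar\Delta_o\Delta_c\rangle, \tag{1}$$

$$F_j[\Delta]=\sum_{\mathbf q}R_j(0,q)|\Delta_{\mathbf q}|^2-8\pi T\sum_\omega\tau[\ln(1-Y)+Y],\qquad Y=g_+\Delta g_-\bar\Delta. \tag{2}$$

Here $\langle\cdot\rangle$ is the spatial average and $\tau$ is the trace per unit volume. The propagators are $g_\pm=(i\omega+h_j\mp\xi_j)^{-1}$ with $\xi_j=p^2-\mu_j$. The Matsubara sum $T\sum_\omega$ becomes $\int d\omega/2\pi$ at $T=0$. With $\int_k=\int d^3k/(2\pi)^3$, the renormalized pair bubble is

$$R_j(0,q)=8\pi\int_k\Big[\frac1{2k^2}+T\sum_\omega g_+(\mathbf k)g_-(\mathbf k-\mathbf q)\Big].$$

For a plane wave $\Delta e^{i\mathbf q\cdot\mathbf r}$ we write $F_j(\Delta,q)$ and $R_j(\Delta,q)=\partial F_j/\partial\Delta^2$. Our wavevectors are full pair momenta. At $T=0$,

$$R_j(\Delta,q)=8\pi\int_k\Big[\frac1{2k^2}-\frac{\Theta(E-|h_j+\mathbf k\cdot\mathbf q|)}{2E}\Big],\qquad E^2=(\xi_j+q^2/4)^2+\Delta^2. \tag{3}$$

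We take $k_F\to\infty$ at fixed $\beta$, $\mu_c$ and $T\ge0$, with $h\le k_F$. This limit lies on the BCS side and has $\delta/2\mu_o\to1$, the region of the enhancement in Ref. [8]. We assume $R_c(0,0)<1$, which at $T=0$ means $\mu_c>-1$. Then $R_c(\Delta_*,0)=1$ has a unique root $\Delta_*>0$.

Let $n_s$ be the superfluid density of the closed channel at this gap [Eq. (A3)]. At $T=0$ it equals the channel density $n_c$. We put $n_o=k_F^3/3\pi^2$. Constants $c,C>0$ may depend on the fixed parameters, but not on $k_F$, the pair field or its periods.

The out-of-phase solution is a saddle of $G$ [13]. Reference [8] selects the lowest such solution with one non-positive Hessian eigenvalue. In our limit this rule has a simple form. The gap equations are

$$(1-R_o)\Delta_o=\beta\Delta_c,\qquad(1-R_c)\Delta_c=\beta\Delta_o. \tag{4}$$

At $T=0$ the second equation forces $R_c<1$, which by Eq. (3) bounds $\Delta_c$ and $q$, and hence $\Delta_o$, independently of $k_F$. On this bounded set $G$ is strictly concave in $\Delta_o$ (Appendix A). The rule therefore maximizes over $\Delta_o$ and minimizes over the other variables.

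We extend it to general fields by defining

$$\mathcal G[\Delta_c]=\max_{\Delta_o}G[\Delta_o,\Delta_c]. \tag{5}$$

Here $\Delta_c$ is any smooth field with any period lattice and $|\Delta_c|\le D_c$. The field $\Delta_o$ has the same periods, modulus at most $D_o$, and wavevectors $q\le\Lambda$. The positive constants $D_c>\Delta_*$, $D_o$ and $\Lambda$ are arbitrary but fixed, with $D_o\le T$ if $T>0$. They affect only the constants in our estimates and how large $k_F$ must be.

## III. FF window at high density

We first keep both fields proportional to one plane wave, as in Ref. [8]. The familiar pair susceptibility [2] contains the function

$$f(x)=-\frac12\int_{-1}^1\ln|1+xt|\,dt,\qquad x=\frac{k_Fq}{h}.$$

Define

$$\gamma_*=\max_{x>0}\frac{f(x)}{x^2}\approx0.336,\qquad h_*=\frac{\beta\Delta_*}{3\ln k_F}\sqrt{\frac{\gamma_*k_F}{n_s}}, \tag{6}$$

$$L=\ln\frac{4k_F^2}{h}-2,\qquad\lambda_0=\frac{\pi\beta\Delta_*}{2k_FL},\qquad\mathcal E=\frac{2k_F}{\pi}\lambda_0^2. \tag{7}$$

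**Result 1.**

(i) *Let $h=\zeta h_*$, with $\zeta$ in a compact subset of $(0,1)$. For large $k_F$, every optimal plane wave has*

$$\Delta_c=\Delta_*+o(1),\qquad\Delta_o=\lambda_0[1+o(1)],\qquad q=[x_\zeta+o(1)]\,h/k_F,$$

*where $x_\zeta\in(1.05,1.20)$ solves $f'(x)=2\zeta^2\gamma_*x$. It lies at least $c\mathcal E$ below the best uniform state. For $\zeta$ in a compact subset of $(1,\infty)$, the optimal $x$ tends to zero.*

(ii) *Let $T=0$ and $\hat h_o=h/\Delta_o(h{=}0)$. For every $\varepsilon>0$ and large $k_F$, the optimal state has $q\ne0$ throughout*

$$1+\varepsilon\le\hat h_o\le(1-\varepsilon)\hat h_*,\qquad\hat h_*=2\sqrt{3\gamma_*\frac{n_o}{n_c}}\approx2.01\sqrt{\frac{n_o}{n_c}}. \tag{8}$$

The proof is in Appendix B. In the variable $\hat h_o$ of Ref. [8], the window grows as $k_F^{3/2}$. It also outgrows the larger of the two gaps, since $h_*/\Delta_*\to\infty$.

The two channels play different roles. The closed channel fixes the pair amplitude and feels no Zeeman energy, so pairing is not Pauli limited. It holds few atoms, however, and resists a phase twist only weakly. The dense open channel gains energy from the twist. The potential reduces to $\mathcal E[\zeta^2\gamma_*x^2-f(x)]$, whose minimum jumps to $x=0$ at $\zeta=1$.

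## IV. Stability against all periodic pair fields

Let $(\Delta_o,\Delta_c,q)=(\lambda,\Delta_0,Q)$ be an optimal plane wave, with potential $G_{\rm FF}$. Write an arbitrary field as $\Delta_c=\Delta_0(1+\eta)u$, with $\eta\ge-1$ real and $|u|=1$. Set $u=1$ where $\Delta_c$ vanishes. The distance of the spectrum of $u$ from the sphere $q=Q$ is measured by

$$\mathcal C=\sum_{\mathbf q}|u_{\mathbf q}|^2\min\{1,(q/Q-1)^2\}. \tag{9}$$

**Result 2.** *Let $h=\zeta h_*$, with $\zeta$ in a compact subset of $(0,1)$. If $T>0$ and $k_F$ is large, every admissible field satisfies*

$$\mathcal G[\Delta_c]-G_{\rm FF}\ \ge\ c\langle\eta^2\rangle+c\,\mathcal E\,\mathcal C. \tag{10}$$

*The minimizers of $\mathcal G$ are exactly the plane waves $\Delta_0e^{i(\mathbf Q\cdot\mathbf r+\theta)}$ with $|\mathbf Q|=Q$. At $T=0$, Eq. (10) holds with an additional term $-o(\mathcal E)$ on the right, uniformly in $\Delta_c$.*

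The threshold in $k_F$ does not depend on the periods. At $T>0$ the result therefore excludes LO stripes, crystals, vortex-antivortex lattices and periodic domain patterns of any size. At $T=0$, no such field can increase the FF energy gain by more than a vanishing fraction. Any field within $o(\mathcal E)$ of $G_{\rm FF}$ has $\langle\eta^2\rangle\to0$ and $\mathcal C\to0$.

A strong local repulsion favors constant modulus, as is familiar from Ginzburg-Landau theory. That observation does not give exact minimality. The direction of $\mathbf Q$ can bend at almost no cost, as in a smectic [14], so a small nonlocal term could in principle favor a bent pattern.

We control these terms with an ordering estimate (Appendix C). For a field of constant modulus, each fermion loop equals the $|u_{\mathbf q}|^2$-weighted average of its plane-wave values, up to the *square* of a commutator. That square is bounded by a multiple of $\mathcal C$, so the errors vanish as fast as the bending energy. Appendix D completes the proof.

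## V. Detection

The minimizer has uniform densities, so it would show no stripes in an *in-situ* image. Its signature lies in momentum space. At $T=0$ the closed channel stays gapped, and the distributions of both its species are displaced by $\mathbf Q/2$. Since the open-channel polarization is $P_o\simeq3h/2k_F^2$, Result 1 gives $Q\simeq\frac23x_\zeta k_FP_o$.

## VI. Conclusion

In the model of Ref. [8], the FF window grows as the square root of the density, with the coefficient in Eq. (8). The plane wave, an ansatz there, is the exact minimizer at fixed positive temperature and the leading-order minimizer at zero temperature.

These statements concern the metastable branch of a zero-range mean-field model. They omit finite-range corrections, decay into deep dimers, and the fluctuations that destroy true long-range FF order at $T>0$ [14,15]. Convergence is only logarithmic in $k_F$. The dimensionless couplings quoted in Ref. [8] correspond to $k_F\approx3$ in our units, and we do not claim quantitative accuracy there.

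## Appendix A: Potentials of the two channels

We write $\|W\|_2^2=\tau(W^\dagger W)$. For a function of momentum, $\|g\|_2^2=\int_k|g|^2$, and $\|g(p)\chi(\mathbf r)\|_2=\|g\|_2\langle|\chi|^2\rangle^{1/2}$.

**Closed channel.** For a reference gap $\Delta_0>0$, put $w^2=\omega^2+\Delta_0^2$ and $g_c=(w^2+\xi_c^2)^{-1/2}$. The operator $Z[\chi]=\Delta_0g_c[\xi_c,\chi]g_c$ has matrix elements $s(\mathbf k,\mathbf k')\chi_{\mathbf k-\mathbf k'}$, where

$$s(\mathbf k,\mathbf k')=\Delta_0g_c(k)(k^2-k'^2)g_c(k').$$

Under $\int_k$ we always take $\mathbf k'=\mathbf k-\mathbf q$. For $\Delta_c=\Delta_0\psi$, the Bogoliubov-de Gennes operator $H$ obeys $g_c(\omega^2+H^2)g_c=1+X$, with

$$X=\begin{pmatrix}V&Z[\psi]\\Z[\psi]^\dagger&V\end{pmatrix},\qquad V=\Delta_0^2g_c(|\psi|^2-1)g_c. \tag{A1}$$

Up to a constant and the counterterm, $F_c=-4\pi T\sum_\omega\tau\ln(1+X)$. The term linear in $X$ combines with the counterterm. With $\varphi(t)=t-\ln(1+t)$,

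$$F_c[\Delta_0\psi]=F_c(\Delta_0,0)+R_c(\Delta_0,0)\Delta_0^2\langle|\psi|^2-1\rangle+4\pi T\sum_\omega\tau\varphi(X). \tag{A2}$$

For $\psi=e^{i\mathbf q\cdot\mathbf r}$ the last term is smooth in $q^2$ and equals

$$-4\pi T\sum_\omega\int_k\ln(1-s^2)=2\pi n_sq^2+O(q^4),\qquad n_s=\frac83\Delta_0^2\,T\sum_\omega\int_kk^2g_c^4. \tag{A3}$$

In the main text $n_s$ is evaluated at $\Delta_0=\Delta_*$.

Since $|\xi_cg_c|\le1$, bounded $\psi$ gives $\|X\|\le C$, so $\varphi''\ge c$ on the spectrum. For two such operators, Klein's inequality gives

$$\tau\varphi(X)\ge\tau\varphi(X')+\tau[\varphi'(X')(X-X')]+c\|X-X'\|_2^2. \tag{A4}$$

For bounded $\omega$ we have $\int_ks^2\ge c\min(q^2,1)$. Indeed, this integral is positive for $q>0$, is quadratic at small $q$, and has a positive limit at infinity. Taking $X'=0$ and $\Delta_0=\Delta_*$ yields

$$F_c(\Delta,q)-\Delta^2\ge F_c(\Delta_*,0)-\Delta_*^2+c(\Delta^2-\Delta_*^2)^2+c\Delta^2\min(q^2,1). \tag{A5}$$

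**Open channel.** We use the standard weak-coupling form of Eq. (3) [1,2]. Uniformly for $\Delta\le D_o$ and $q\le\Lambda$,

$$R_o(\Delta,q)=-\frac{2k_F}\pi\Big[\frac12\int_{-1}^1dt\,\ln\frac{8k_F^2}{\Gamma(h+k_Fqt)}-2+o(1)\Big]. \tag{A6}$$

Here $\Gamma(y)=\Delta$ for $|y|\le\Delta$, and $\Gamma(y)=|y|+\sqrt{y^2-\Delta^2}$ otherwise.

When $h$ is of order $h_*$, we have $T\ll h\ll k_F^2$. The bubble then has its standard form at any fixed $T\ge0$:

$$R_o(0,q)=-\frac{2k_F}\pi[L+f(x)+o(1)],\qquad q\le\Lambda. \tag{A7}$$

We also need derivatives of Eq. (A7). Doing the momentum integral first gives

$$R_o(0,q)-R_o(0,0)=2T\sum_\omega\Big[\frac1\sigma-\frac1q\arctan\frac q\sigma\Big],\qquad\sigma=\sum_\pm\sqrt{-k_F^2\pm(h+i\omega)}.$$

For $0<\omega\ll k_F^2$ one has $k_F\sigma\simeq\omega-ih$. The sum is thus a Riemann sum in $\omega/h$, with spacing $2\pi T/h\to0$ and tail terms $O(q^2/|\sigma|^3)$. Its limit is $-(2k_F/\pi)f(x)$. The only singularity of the limiting integrand is a logarithm at $\omega=0$, $x=1$. Near any $x>1$ the convergence is uniform in a complex neighborhood, so the $x$-derivatives converge there too.

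Directly from the definition, $\|g_\pm\|\le1/|\omega|$ and

$$\|g_\pm\|_2^2\le C\frac{k_F+\sqrt{|\omega|}}{|\omega|},\qquad|\nabla g_\pm|\le C\frac{k_F+\sqrt{|\omega|}}{|\omega|}|g_\pm|. \tag{A8}$$

**Concavity.** At $T=0$, Eq. (A6) gives $R_o\le-ck_F\ln k_F$. Differentiating Eq. (3) gives $\Delta\,\partial_\Delta R_o\le Ck_F$, because the step function contributes negatively. So the plane-wave potential is strictly concave in $\Delta_o$.

For $T>0$ and $h$ of order $h_*$, concavity holds for all admissible $\Delta_o$. The second variation of $\tau Y^n/n$ along a field $\chi$ is at most $4n(D_o/|\omega|)^{2n-2}\max_\pm\|g_\pm\|_2^2\langle|\chi|^2\rangle$ in modulus. Since $D_o/|\omega|\le1/\pi$, the sum over $n\ge2$ and $\omega$ is $O(k_F)\langle|\chi|^2\rangle$. The quadratic term, at most $-ck_F\ln k_F\langle|\chi|^2\rangle$, dominates it.

The maximizer in Eq. (5) is therefore unique at $T>0$. If $\Delta_c$ is a plane wave, symmetry makes the maximizer a plane wave too. In particular, $\mathcal G=G_{\rm FF}$ at the optimal one.

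## Appendix B: Optimal plane wave

**Part (i).** For $\Delta=o(1)$ we have $F_o(\Delta,q)=\Delta^2[R_o(0,q)+o(k_F)]$. This follows from Eq. (A6) at $T=0$ and from the series just estimated at $T>0$. By concavity the maximizing $\Delta_o$ is $O(1/k_F\ln k_F)$. Hence

$$\max_{\Delta_o}G=F_c(\Delta_c,q)-\Delta_c^2+\frac{\pi\beta^2\Delta_c^2}{2k_F[L+f(x)+o(1)]}.$$

The last term lies in $[0,C\mathcal EL]$ and is absent for $q>\Lambda$. By Eq. (A5), a minimizer has $(\Delta_c-\Delta_*)^2+q^2\le C\mathcal EL$. In that region $x^2\le CL$ and $f=O(\ln L)$. Expanding the fraction and using Eq. (A3) gives

$$\max_{\Delta_o}G=F_c(\Delta_c,0)-\Delta_c^2+\mathcal EL+\mathcal E[\gamma x^2-f(x)+o(1)],\qquad\gamma=\frac{4n_sh^2L^2}{k_F\beta^2\Delta_*^2}. \tag{B1}$$

Since $L\sim\frac32\ln k_F$, we have $\gamma\to\zeta^2\gamma_*$.

On $[0,1]$, the function $f=\sum_{n\ge1}x^{2n}/[2n(2n+1)]$ is strictly convex in $x^2$. So $\gamma x^2-f$ has no local minimum in $(0,1)$. For $x>1$,

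$$\frac{f'(x)}x=\frac1{x^2}\Big[\frac1{2x}\ln\frac{x+1}{x-1}-1\Big].$$

This falls with negative slope from $+\infty$ at $x=1$ to zero at $x\approx1.1997$, and stays negative afterwards. Thus $\gamma x^2-f$ has exactly one local minimum with $x>0$, and it is nondegenerate. It lies below the value at $x=0$ precisely when $\gamma<\gamma_*$.

At threshold $xf'=2f$, that is,

$$\frac3{2x}\ln\frac{x+1}{x-1}+\ln(x^2-1)=3.$$

The root is $x_*\approx1.052$, which gives $\gamma_*=f'(x_*)/2x_*\approx0.336$. This proves (i).

**Part (ii).** By the same use of Eq. (A5), the best uniform state has $\Delta_c\to\Delta_*$ for all $h\le h_*$. At $h=0$, Eqs. (4) and (A6) give $\Delta_o(0)\sim\pi\beta\Delta_*/(6k_F\ln k_F)$. Hence $h_*/\Delta_o(0)\sim\hat h_*$, and part (i) covers $h\ge h_*/3$.

Now let $(1+\varepsilon)\Delta_o(0)\le h\le h_*/3$. A uniform solution with $\Delta_o\ge h$ would solve the $h=0$ equations, giving $\Delta_o\sim\Delta_o(0)$, a contradiction. So $\Delta_o<h$. Then $\Gamma(h)\ge\Delta_o(0)$, and Eq. (4) gives $\Delta_o\ge[1-o(1)]\Delta_o(0)$.

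A small twist lowers the chemical potentials by $q^2/4$ and shifts $h$ by $\mathbf k\cdot\mathbf q$. The potential changes by $2\pi\rho q^2+o(q^2)$, with the usual stiffness [11]

$$\rho=n_c'+n_o'-\frac{k_+^3+k_-^3}{6\pi^2}\frac h{\sqrt{h^2-\Delta_o^2}},\qquad k_\pm^2=k_F^2\pm\sqrt{h^2-\Delta_o^2}.$$

Readjusting $\Delta_o$ affects only higher orders in $q$. The actual densities are $n_c'=n_c+o(1)$ and $n_o'=(k_+^3+k_-^3)/6\pi^2+O(k_F\Delta_o^2/h)$. Since $h\ll k_F^2$,

$$\rho\le n_c+o(1)-[1-o(1)]\frac{n_o\Delta_o^2}{2h^2}\le n_c\Big[1-\frac3{8\gamma_*}+o(1)\Big]<0.$$

The best uniform state is therefore beaten by a state with $q\ne0$. ∎

## Appendix C: Fields of constant modulus

Throughout, $u$ is periodic and measurable, $|u|=1$, and $\mathcal C$ is given by Eq. (9). We write $t_{\mathbf y}=e^{-i\mathbf p\cdot\mathbf y}$.

**Lemma 1.** *The quantity*

$$S(\mathbf y,\mathbf y')=\big\langle|u(\mathbf r+\mathbf y+\mathbf y')u(\mathbf r)-u(\mathbf r+\mathbf y)u(\mathbf r+\mathbf y')|^2\big\rangle^{1/2}$$

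*is at most $C(1+Qy)(1+Qy')\sqrt{\mathcal C}$. If $\mathcal C=0$, then $u$ is a plane wave with wavenumber $Q$.*

*Proof.* Scale to $Q=1$. Let $O$ denote any function whose root mean square is at most $C\sqrt{\mathcal C}$. Obtain $z$ from $u$ by a smooth Fourier cutoff equal to 1 for $q\le2$ and to 0 for $q\ge3$. Then $z$ and its derivatives are uniformly bounded, $z-u=O$, and $(\nabla^2+1)z=O$. The function $|z|^2-1=O$ has bounded spectrum, so $\nabla|z|^2=O$.

The current $\mathbf j=\mathrm{Im}\,\bar z\nabla z$ obeys the identities

$$\nabla\cdot\mathbf j=\mathrm{Im}\,\bar z(\nabla^2+1)z,\qquad|z|^2\,\nabla\times\mathbf j=\nabla|z|^2\times\mathbf j,\qquad|z|^2\nabla z=z\big(\tfrac12\nabla|z|^2+i\mathbf j\big).$$

The first two show that the divergence and curl of $\mathbf j$ are $O$. By periodicity, $\nabla\mathbf j=O$. The third gives $\nabla z=i\mathbf jz+O$. For $y'\le1$ it follows that

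$$\nabla[z(\mathbf r+\mathbf y')\bar z(\mathbf r)]=i[\mathbf j(\mathbf r+\mathbf y')-\mathbf j(\mathbf r)]\,z(\mathbf r+\mathbf y')\bar z(\mathbf r)+O=O.$$

Because $|u|=1$, $S$ is the root-mean-square change of $u(\mathbf r+\mathbf y')\bar u(\mathbf r)$ under translation by $\mathbf y$. This proves the bound for $y,y'\le1$. It also shows that $S$ is subadditive in $\mathbf y$, and by symmetry in $\mathbf y'$, which gives the general bound. If $\mathcal C=0$, then $u=z$, the current is constant, and $\nabla u=i\mathbf ju$. ∎

**Lemma 2.** *For functions $a,b$ of momentum,*

$$\|[a,ub\bar u]\|_2\le C\sqrt{\mathcal C}\,\big(\|a\|_\infty+Q\|\nabla a\|_\infty\big)\big(\|b\|_2+Q\|\nabla b\|_2\big).$$

*Proof.* Let $\check b$ be the position kernel of $b$. For $y\le1/Q$, Lemma 1 gives

$$\|[t_{\mathbf y},ub\bar u]\|_2^2=\int d^3y'\,|\check b(\mathbf y')|^2S(\mathbf y,\mathbf y')^2\le C\mathcal C\,(\|b\|_2+Q\|\nabla b\|_2)^2.$$

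Commuting with $a$ multiplies a matrix element of momentum transfer $\mathbf l$ by at most $2(\|a\|_\infty+Q\|\nabla a\|_\infty)\min(1,l/Q)$. Finally, $\min(1,l^2/Q^2)$ is at most $C$ times the average of $|e^{i\mathbf l\cdot\mathbf y}-1|^2$ over $y\le1/Q$. ∎

**Lemma 3.** *Let $A_i=a_i(p)$ and $B_i=ub_i(p)\bar u$ have norm at most 1, with all $\|[A_i,B_j]\|_2\le\kappa$. Let $W=A_1B_1\cdots A_nB_n$, let $W^r$ be the reversed product, and let $W_0=\prod A_i\prod B_i$. Then $\|W-W_0\|_2\le n^2\kappa$. If the symbols are square integrable, then also*

$$\big|\tfrac12\tau(W+W^r)-\tau W_0\big|\le n^4\kappa^2,\qquad\tau W_0=\sum_{\mathbf q}|u_{\mathbf q}|^2\int_k\prod_ia_i(\mathbf k)b_i(\mathbf k-\mathbf q).$$

*Proof.* The $A_i$ commute with each other, as do the $B_i$. Sorting by adjacent exchanges writes $W-W_0$ as at most $n^2$ terms $P[B,A]P'$. This gives the first bound.

Reverse every product in that identity and add the traces. Since $\tau W_0^r=\tau W_0$,

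$$\tau(W+W^r)-2\tau W_0=\sum\tau\big\{[B,A]\,\big(P'P-(P'P)^r\big)\big\}.$$

The products $P'P$ and $(P'P)^r$ differ by at most $n^2$ exchanges, so their difference has norm $\|\cdot\|_2\le n^2\kappa$. The Cauchy-Schwarz inequality gives the second bound. The formula for $\tau W_0$ follows in the momentum basis. ∎

We apply Lemma 3 to loops $\tau(aZbZ^\dagger)^n$ with $Z=\int d\nu\,\phi_1(p)\,u\,\phi_2(p)$, where $\nu$ is a positive measure. Expanding gives an integral of products $W$. Reversing all of them replaces $\phi_{1,2}$ by their complex conjugates. If the symbol $z(\mathbf k,\mathbf k')=\int d\nu\,\phi_1(\mathbf k)\phi_2(\mathbf k')$ is real, this leaves $Z$ unchanged. Hence

$$\tau(aZbZ^\dagger)^n=\sum_{\mathbf q}|u_{\mathbf q}|^2\int_k\big[a(\mathbf k)b(\mathbf k')z^2\big]^n+\text{error}, \tag{C1}$$

where the error is at most the integral of $n^4\kappa^2$ against the weights of the normalized products. For $n=1$ there is no error.

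## Appendix D: Global lower bound

By Result 1,

$$\mathcal E\asymp Q^2\asymp\frac1{k_F\ln^2k_F},\qquad\lambda\asymp\mathcal EL,\qquad h\asymp\frac{\sqrt{k_F}}{\ln k_F}.$$

Set $q_1=Q^{3/4}$, so that $q_1^3\ll\mathcal E\ll\mathcal EL\ll q_1^2$. Let $m(q)\in[0,1]$ be a fixed smooth function of $q/q_1$, equal to 1 below $q_1$ and to 0 above $2q_1$. Define $v_{\mathbf q}=m(q)u_{\mathbf q}$. Then $|v|\le C$ and $\langle|u-v|^2\rangle\le\mathcal C$.

The field $\lambda v$ is admissible in Eq. (5). It therefore suffices to bound $G[\lambda v,\Delta_0\psi]$ from below, where $\psi=(1+\eta)u$. We first take $T>0$.

**1. Open channel.** We have $v=\int d^3y\,\check m(\mathbf y)\,t_{\mathbf y}ut_{-\mathbf y}$. Its symbol $m$ is real, and $\int|\check m|(1+Qy)^4\le C$. Use Eq. (C1) with $a=|\omega|g_+$ and $b=|\omega|g_-$.

Since $Qk_F\asymp h$, Lemma 2 and Eq. (A8) give $\kappa\le Ch^2|\omega|\,\|g_-\|_2\sqrt{\mathcal C}$. The translations add a factor $(1+Q\max y)^2$, whose square is integrable as just noted. The total error is at most

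$$CT\sum_\omega\sum_{n\ge2}\Big(\frac{C\lambda}{|\omega|}\Big)^{2n}h^4\omega^2\|g_-\|_2^2\,\mathcal C\le Ck_F\lambda^4h^4\,\mathcal C.$$

Now $k_F\lambda^2\asymp\mathcal E$ and $\lambda^2h^4\asymp\ln^{-6}k_F$. Thus

$$F_o[\lambda v]=\sum_{\mathbf q}|u_{\mathbf q}|^2F_o(\lambda m,q)+o(\mathcal E)\,\mathcal C. \tag{D1}$$

The exchange term is

$$2\beta\lambda\Delta_0\Big[\sum_{\mathbf q}m|u_{\mathbf q}|^2+\langle\eta\rangle+O\big(\sqrt{\mathcal C\langle\eta^2\rangle}\big)\Big]. \tag{D2}$$

**2. Closed channel: reference value.** In Eq. (A4), take $X'$ with zero diagonal and off-diagonal block $Z=Z[v]$. Its symbol $ms$ is real.

Write $m\,(k^2-k'^2)=(\mathbf k+\mathbf k')\cdot\mathbf q\,m(q)$ and Fourier transform $\mathbf q\,m(q)$. This puts $Z$ in the form required for Eq. (C1). The factors $\phi_{1,2}$ are constant multiples of $wg_ct_{\pm\mathbf y}$ and $\sqrt w\,p_ig_ct_{\mp\mathbf y}$. The total weight, including $(1+Qy)^4$, is at most $Cq_1w^{-3/2}$.

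Apart from the translations, these factors and their gradients are bounded. A product of two of them, and its gradient, has $L^2$ norm at most $Cw^{3/4}$. Hence $\kappa\le Cw^{3/4}\sqrt{\mathcal C}$, again up to the translation factor. Summing $\tau\varphi(X')=\sum_{n\ge1}\tau(ZZ^\dagger)^n/n$ gives

$$T\sum_\omega\tau\varphi(X')=-\sum_{\mathbf q}|u_{\mathbf q}|^2\,T\sum_\omega\int_k\ln(1-m^2s^2)+O(q_1^4\,\mathcal C). \tag{D3}$$

**3. Closed channel: linear term.** Expanding $\varphi'(X')=X'(1+X')^{-1}$ gives

$$\tau[\varphi'(X')(X-X')]=2\,\mathrm{Re}\sum_{n\ge0}\tau\big[(ZZ^\dagger)^nZ\,Z[\psi-v]^\dagger\big]-\sum_{n\ge1}\tau\big[\big((ZZ^\dagger)^n+(Z^\dagger Z)^n\big)V\big].$$

We sort the products as in the first bound of Lemma 3:

- $(ZZ^\dagger)^nZ$ becomes the operator with elements $(ms)^{2n+1}u_{\mathbf k-\mathbf k'}$. Its last factor $u\phi_2$ is never moved.
- $(ZZ^\dagger)^ng_c$ becomes the operator with elements $g_c(k)(ms)^{2n}u_{\mathbf k-\mathbf k'}$, multiplied on the right by $\bar u$.
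- $(Z^\dagger Z)^ng_c$ is treated in the same way, with $u$ and $\bar u$ exchanged.

A product with $j\ge2$ factors $Z$ or $Z^\dagger$ has sorting error at most $(Cq_1w^{-3/2})^jw^{3/4}\sqrt{\mathcal C}$ in $\|\cdot\|_2$. There is no error for $j=1$. These errors are paired with $Z[\psi-v]$ or $(|\psi|^2-1)g_c$. Here $\psi-v=\eta u+(u-v)$, $\big||\psi|^2-1\big|\le C|\eta|$, and $\|Z[\chi]\|_2\le C\langle|\chi|^2\rangle^{1/2}$. After summing over $n$ and $\omega$, the errors total at most $Cq_1^2\sqrt{\mathcal C\langle\eta^2\rangle}+Cq_1^3\mathcal C$.

The sorted terms add up to

$$2\,\mathrm{Re}\big\langle\overline{(\psi-v)}\,K_1u\big\rangle-2\,\mathrm{Re}\big\langle(|\psi|^2-1)\,\bar u\,K_2u\big\rangle,$$

with the Fourier multipliers

$$K_1(q)=T\sum_\omega\int_k\frac{ms^2}{1-m^2s^2},\qquad K_2(q)=\Delta_0^2\,T\sum_\omega\int_k\frac{g_c^2m^2s^2}{1-m^2s^2}.$$

Both are radial, with $0\le K_i\le Cq_1^2$ and $|K_i'|\le Cq_1$. So $K_iu$ differs from $K_i(Q)u$ by at most $Cq_1^2\sqrt{\mathcal C}$ in root mean square. The contribution of $u-v$ is $2\sum K_1(1-m)|u_{\mathbf q}|^2\ge0$. The linear term, summed over frequencies, is therefore at least

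$$b_1\langle\eta\rangle-Cq_1^2\langle\eta^2\rangle-Cq_1^2\sqrt{\mathcal C\langle\eta^2\rangle}-Cq_1^3\mathcal C, \tag{D4}$$

where $b_1=2K_1(Q)-4K_2(Q)$ does not depend on the field.

**4. Closed channel: convexity term.** For bounded $\omega$, the integral $\int_kg_c^2(k)g_c^2(k')$ is at least $c$ when $q\le2$. Hence

$$\|X-X'\|_2^2\ge c\sum_{q\le2}\big|(|\psi|^2-1)_{\mathbf q}\big|^2+c\sum_{\mathbf q}\min(q^2,1)\,|(\psi-v)_{\mathbf q}|^2.$$

Split $\psi=\psi_<+\psi_>$ with a smooth cutoff between $q=1/2$ and $q=1$. The second sum controls $\langle|\psi_>|^2\rangle$, since $v$ has no components there. The components of $|\psi|^2$ with $q>2$ are those of $|\psi|^2-|\psi_<|^2$, whose modulus is at most $C|\psi_>|$.

The right side thus controls $\langle(|\psi|^2-1)^2\rangle\ge\langle\eta^2\rangle$. Using $u-v=(\psi-v)-\eta u$, and the fact that $u-v$ has no components below $q_1$, we get

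$$T\sum_\omega\|X-X'\|_2^2\ge c\langle\eta^2\rangle+cq_1^2\sum_{\mathbf q}(1-m)^2|u_{\mathbf q}|^2. \tag{D5}$$

**5. Sum of the terms.** Insert Eqs. (D1)–(D5) into Eqs. (1), (A2) and (A4).

The total coefficient of $\langle\eta\rangle$ does not depend on the field. To find it, take $u=e^{i\mathbf Q\cdot\mathbf r}$ and constant $\eta$. Then $\mathcal C=0$, and every step is exact to first order in $\eta$. The coefficient is therefore $\Delta_0\,\partial G/\partial\Delta_c=0$.

Apart from Eq. (D5), the coefficient of $\langle\eta^2\rangle$ is $o(1)$, because $R_c(\Delta_0,0)\to1$. The cross terms $C(\lambda+q_1^2)\sqrt{\mathcal C\langle\eta^2\rangle}$ are absorbed by Eq. (D5) at a cost $C(\lambda+q_1^2)^2\mathcal C=o(\mathcal E)\mathcal C$. Since $\sum|u_{\mathbf q}|^2=1$,

$$G-G_{\rm FF}\ge c\langle\eta^2\rangle+\sum_{\mathbf q}|u_{\mathbf q}|^2\big[\Phi(q)-\Phi(Q)+cq_1^2(1-m)^2\big]-o(\mathcal E)\,\mathcal C, \tag{D6}$$

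where

$$\Phi(q)=F_o(\lambda m,q)-\lambda^2m^2+2\beta\lambda\Delta_0m-4\pi T\sum_\omega\int_k\ln(1-m^2s^2).$$

For $q\ge q_1$, the bracket in Eq. (D6) is at least $cq_1^2[m^2+(1-m)^2]-C\mathcal EL\ge\mathcal E$.

For $q\le q_1$, the function $\Phi$ is, up to a constant, the plane-wave potential at the fixed amplitudes $(\lambda,\Delta_0)$. Stationarity gives $\Phi'(Q)=0$. Equations (A3) and (A7) give

$$\Phi(q)=\text{const}+\mathcal E\big[\zeta^2\gamma_*x^2-f(x)+o(1+x^2)\big]. \tag{D7}$$

Near $x_\zeta>1$ this also holds after two $x$-derivatives. For the bubble, that was shown in Appendix A. The higher terms of $F_o$ are $O(k_F\lambda^4)$. Each derivative costs at most a factor $Ch$, and $k_F\lambda^4h^2=o(\mathcal E)$.

The limiting function in Eq. (D7) has a unique, nondegenerate global minimum. So for all $q$ the bracket in Eq. (D6) is at least $c\mathcal E\min\{1,(q/Q-1)^2\}$. This proves Eq. (10).

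If $\mathcal G=G_{\rm FF}$, then $\eta=0$ and $\mathcal C=0$, and Lemma 1 makes $\Delta_c$ a plane wave of wavenumber $Q$. These plane waves attain $G_{\rm FF}$ by Appendix A.

**6. Zero temperature.** Steps 2–4 are unchanged, since $w\ge\Delta_0$. We replace Eq. (D1) by

$$F_o[\lambda v]\ge\lambda^2\sum_{\mathbf q}R_o(0,q)|v_{\mathbf q}|^2-o(\mathcal E). \tag{D8}$$

To prove this, note that frequencies $|\omega|\ge1$ contribute $O(k_F\lambda^4)$ to the last term of Eq. (2). For $|\omega|<1$, symmetrize $Y$ as a product of two Hilbert-Schmidt operators. The bound $\ln|\det(1-Y)|\le\|Y\|_1$ then gives

$$\mathrm{Re}\,\tau[\ln(1-Y)+Y]\le2\lambda^2\sum_{\mathbf q}|v_{\mathbf q}|^2\int_k|g_+(\mathbf k)g_-(\mathbf k')|.$$

The integral is at most $C(k_F/h)\ln^2(k_F/|\omega|)$, by the following three cases:

- The region $k^2>2k_F^2$ contributes $O(1/k_F)$.
- In the remaining region, for $q\ge h/4k_F$, use $\xi_k$ and $\xi_{k'}$ as variables. The Jacobian is $1/16\pi^2q$, and each variable gives one logarithm.
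- For smaller $q$, one has $|\xi_k-h|+|\xi_{k'}+h|\ge h$, so $|g_+g_-|\le2(|g_+|+|g_-|)/h$.

Integrating over $|\omega|<1$ gives $O(\mathcal E\ln^2k_F/h)=o(\mathcal E)$, which proves Eq. (D8). By Eq. (A6), $\lambda^2m^2R_o(0,q)=F_o(\lambda m,q)+o(\mathcal E)$. So Eq. (D6) holds up to $o(\mathcal E)$. Equation (D7), now used without derivatives, gives Eq. (10) up to $o(\mathcal E)$. ∎
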